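# A short proof of the Hanumanthu–Mukhopadhyay bound for multi-point Seshadri constants, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanumanthu and Mukhopadhyay proved that if the Seshadri constant of a polarized surface $(X,L)$ at $r$ very general points is less than $\sqrt{\frac{r+2}{r+3}}\sqrt{L^2/r}$, then it is computed by a curve of multiplicity at most one at each point. We prove this by differentiating the equation of a curve once and completing a square. The proof replaces $\frac{r+2}{r+3}$ by $1-\frac1{4r}$, which we show is optimal for every $r$. We also extend their theorem on rational ruled surfaces to all surfaces.

## 1. Introduction

Throughout, $X$ is a smooth connected complex projective surface and $L$ is an ample line bundle on $X$. Curves are reduced and irreducible. Given distinct points $x_1,\dots,x_r\in X$ and a curve $C$, write
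$$m_i=\operatorname{mult}_{x_i}C,\qquad M=m_1+\dots+m_r .$$
The Seshadri constant of $L$ at these points is the infimum of $L\cdot C/M$ over all curves with $M>0$. Its maximum over all $r$-tuples is denoted by $\varepsilon(X,L,r)$. As in [HM], we use the standard fact that this is its value at a *very general* tuple, meaning one outside a countable union of proper closed subsets of $X^r$ (see [O]).

### Known results

The main theorem of Hanumanthu and Mukhopadhyay is the following.

**Theorem HM** ([HM, Theorem 2.1]). *Let $r\ge2$. If*
$$\varepsilon(X,L,r)<\sqrt{\frac{r+2}{r+3}}\sqrt{\frac{L^2}{r}},\tag{1}$$
*then $\varepsilon(X,L,r)=L\cdot C/s$ for a curve $C$ passing through $s\le r$ very general points with multiplicity one at each. Moreover, for every $r\ge 2$ some pair $(X,L)$ satisfies* (1).

It extends Hanumanthu's result for Picard number one [H2]. Earlier, Syzdek and Szemberg [SS1] showed that $X$ is fibred by Seshadri curves if $\varepsilon(X,L,r)<\sqrt{(r-1)/r}\sqrt{L^2/r}$. For $r=1$, Hwang and Keum [HK] proved a fibration theorem with the factor $\sqrt{3/4}$.

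In 2026, OpenAI [OAI] announced that $\varepsilon(X,L,r)=\sqrt{L^2/r}$ for all sufficiently large $r$. Bruce [Br] obtained explicit thresholds, including $r\ge4k^2L^2$ when $kL$ is very ample and $(X,kL)\neq(\mathbb P^2,\mathcal O(1))$. These much deeper results do not give Theorem HM, which concerns every $r\geq 2$. We do not use them.

The only previous proof of Theorem HM that I know is the original one. Besides the Hodge index theorem, it quotes four results:

1. the existence of a curve computing any submaximal Seshadri constant;
2. the Ein–Lazarsfeld–Xu inequality for families of pointed curves [EL, X];
3. a numerical lemma of Hanumanthu [H1, Lemma 2.3];
4. the refinement of the second result by the gonality of the curve [Ba, KSS, Fa].

The numerical lemma does not cover the multiplicity vectors $(m)$ and $(2,2)$, so these are treated separately.

### What is new

**Theorem 1.** *Let $r\ge1$ and let $x_1,\dots,x_r$ be very general. Every curve $C$ that is singular at one or more of the $x_i$ satisfies*
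$$\frac{L\cdot C}{M}\ \ge\ \theta:=\sqrt{1-\frac1{4r}}\,\sqrt{\frac{L^2}{r}} .$$
*If $\varepsilon(X,L,r)<\theta$, then $\varepsilon(X,L,r)=L\cdot C/s$ for a curve $C$ passing through exactly $s\le r$ of the points, with multiplicity one at each.*

Since $\frac{r+2}{r+3}=1-\frac1{r+3}<1-\frac1{4r}$ for $r\ge2$, this strengthens the first assertion of Theorem HM.

Section 2 contains the whole proof of Theorem 1 and Theorem HM. It quotes none of the four results above. It needs no families of curves or Hilbert schemes, and it treats all singular multiplicity vectors at once. Its geometric inputs are two textbook facts.

* **Hodge index theorem** [Har, V.1]. If $A^2>0$, the intersection form on numerical classes orthogonal to $A$ is negative definite. In particular, $(L\cdot C)^2\ge L^2\,C^2$.
* **Local intersection inequality** [Fu, §12.4]. If $f,g\in\mathcal O_{X,p}$ are coprime of orders $a,b$, then $\dim\mathcal O_{X,p}/(f,g)\ge ab$. The inequality is strict if their leading forms have a common linear factor.

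Sections 3 and 4 prove two supplements, which are not needed for Theorem HM.

**Theorem 2.** *For every $r\ge1$, the factor $1-\frac1{4r}$ cannot be increased in either assertion of Theorem 1.*

**Theorem 3.** *For every $(X,L)$ and every $r\ge L^2+5$,*
$$\varepsilon(X,L,r)\ge\sqrt{\frac{r+2}{r+3}}\sqrt{\frac{L^2}{r}} .$$

For rational ruled surfaces, Theorem 3 is [HM, Theorem 3.8].

## 2. Proof of the main theorem

The statement of the following lemma is known [EL, X, Fa], and the idea of differentiating the curve is due to Ein and Lazarsfeld. We use the classical algebraic form of that operation, in which a derivation of the field $\mathbb C$ is applied to the coefficients of an equation. Strictness comes from choosing the direction of differentiation.

**Lemma.** *Let $x_1,\dots,x_r$ be very general. Every curve $C$ through $x_1$ satisfies*
$$C^2\ \ge\ \sum_{i=1}^r m_i^2-m_1,$$
*and the inequality is strict if $m_1\ge2$.*

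*Proof.* Embed $X$ in a projective space. Its ideal is generated by polynomials with coefficients in a countable field $k\subset\mathbb C$. Choose two ratios $u,v$ of homogeneous coordinates that are algebraically independent on $X$. For a very general tuple:

* the functions $z_i=u-u(x_i)$ and $w_i=v-v(x_i)$ are local coordinates at $x_i$;
* the $2r$ numbers $u(x_i),v(x_i)$ are algebraically independent over $k$.

Indeed, the first condition holds on a dense open set, and the second excludes one proper closed subset for each nonzero polynomial over $k$.

*Differentiating $C$.* Let $\delta$ be a derivation of $\mathbb C$ vanishing on $k$. Applied to the coefficients of polynomials, it preserves the ideal of $X$. By the quotient rule it therefore induces a derivation of $\mathbb C(X)$ that preserves every local ring $\mathcal O_{X,p}$, with $\delta u=\delta v=0$.

If $f$ is a local equation of $C$ and $g$ is a unit, then $\delta(gf)\equiv g\,\delta f \pmod f$. Hence the functions $\delta f|_C$ glue to a section $\sigma$ of $\mathcal O_C(C)$.

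Let $\mathfrak m_i$ be the maximal ideal at a point $x_i\in C$. Write a local equation there as $f_i\equiv\Phi_i(z_i,w_i) \pmod{\mathfrak m_i^{m_i+1}}$, where $\Phi_i$ is a form of degree $m_i$. The Leibniz rule gives $\delta(\mathfrak m_i^{m_i+1})\subset\mathfrak m_i^{m_i}$. The terms obtained by differentiating the coefficients of $\Phi_i$ also lie in $\mathfrak m_i^{m_i}$. Thus
$$\delta f_i\equiv \delta z_i\,\frac{\partial\Phi_i}{\partial z_i}+\delta w_i\,\frac{\partial\Phi_i}{\partial w_i}\pmod{\mathfrak m_i^{m_i}}.\tag{2}$$

*Choosing $\delta$.* The form $\Phi_1$ has a nonzero directional derivative $\Psi$ which, if $m_1\ge2$, shares a linear factor with $\Phi_1$. To see this, choose linear coordinates $z,w$ with $w\mid\Phi_1$. Take $\Psi=\partial\Phi_1/\partial z$ if this is nonzero. Otherwise $\Phi_1=cw^{m_1}$, and we take $\Psi=\partial\Phi_1/\partial w$.

The $2r$ complex numbers $\delta z_i=-\delta(u(x_i))$ and $\delta w_i=-\delta(v(x_i))$ can be prescribed arbitrarily, because in characteristic zero a derivation can be prescribed arbitrarily on a transcendence basis. Choose them so that the right side of (2) is $\Psi$ for $i=1$ and is zero for $i>1$.

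*Counting zeros.* Now $\delta f_1$ has order exactly $m_1-1$, so it is not divisible by $f_1$. Hence $\sigma\ne0$. For $i>1$, the order of $\delta f_i$ is at least $m_i$. Since $C$ is reduced and irreducible, $\sigma$ has finitely many zeros, and the local intersection inequality gives
$$C^2=\deg\mathcal O_C(C)=\sum_{p\in C}\dim\mathcal O_{X,p}/(f,\delta f)\ \ge\ m_1(m_1-1)+\sum_{i>1}m_i^2 .$$
If $m_1\ge2$, the leading forms $\Phi_1$ and $\Psi$ share a factor, so the inequality is strict. ∎

**Proof of Theorem 1.** The conditions imposed on the points in the Lemma are symmetric, so we may assume $m_1\ge2$. Since $t^2\ge t$ for every integer $t$,
$$r\sum_i m_i^2-M^2=\sum_{i<j}(m_i-m_j)^2\ \ge\ \sum_j(m_1-m_j)=rm_1-M .$$
Together with the Lemma, this gives
$$C^2\ \ge\ \sum_i m_i^2-m_1+1\ \ge\ \frac{M^2-M}{r}+1\ =\ \Bigl(1-\frac1{4r}\Bigr)\frac{M^2}{r}+\Bigl(\frac{M}{2r}-1\Bigr)^2 .$$
By the Hodge index theorem, $(L\cdot C)^2\ge L^2\,C^2\ge\theta^2M^2$. This is the first assertion.

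Consequently, a curve with $L\cdot C/M<\theta$ has all $m_i\le1$, and hence $M\le r$. There are only finitely many positive fractions less than $\theta$ with denominator at most $r$. So if the infimum $\varepsilon(X,L,r)$ is less than $\theta$, it is attained by such a curve. ∎

**Proof of Theorem HM.** The first assertion follows from Theorem 1. For the second, take $X=\mathbb P^1\times\mathbb P^1$ and $L=\mathcal O(1,r)$, so that $L^2/r=2$. One of the two rulings through $x_1$ has $L$-degree $1$. Therefore
$$\varepsilon(X,L,r)\le1<\sqrt{\frac{r+2}{r+3}}\,\sqrt2 .\qquad ∎$$

## 3. The constant is optimal

We prove Theorem 2 by constructing, for each $r\ge1$, a pair $(X,L)$ with
$$L^2=4r-1,\qquad \varepsilon(X,L,r)=\frac{4r-1}{2r}=\theta .\tag{3}$$
This fraction is in lowest terms, so it is not of the form $L\cdot C/s$ with $s\le r$. Thus the second assertion of Theorem 1 fails with any larger factor. So does the first, since it implies the second. For $r=1$, the known example is the cubic surface [ST].

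**Construction.** Choose polynomials $P,Q\in\mathbb C[t]$ of degrees $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$ such that $PQ$ has $r$ distinct nonzero roots. Let $D\subset\mathbb P^1\times\mathbb P^1$ be the closure of
$$Q(t)^2y^2=t\,P(t)^2 .$$
It is reduced and irreducible, because $Q^2$ and $tP^2$ are coprime and $t$ is not a square in $\mathbb C(t)$. The equation has degree $2$ in $y$ and $r+1$ in $t$, so $D^2=4r+4$. The curve has a node at $(a,0)$ for each root $a$ of $P$, and at $(a,\infty)$ for each root $a$ of $Q$. This gives $r$ nodes. Its normalization is
$$\tau\longmapsto\bigl(\tau^2,\ \tau P(\tau^2)/Q(\tau^2)\bigr).$$

Let $X$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at five smooth points $p_1,\dots,p_5$ of $D$ with very general parameters $\tau_1,\dots,\tau_5$. Let $D'$ be the strict transform of $D$ and put $L=\mathcal O_X(D')$. Then $L^2=4r-1$.

**Ampleness.** The class $L$ is positive on $D'$ and on the exceptional curves. By the Nakai–Moishezon criterion, it suffices to exclude a curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ whose strict transform misses $D'$. Such a curve cuts out on $D$ a divisor $\sum n_jp_j$, with $\sum n_j=\Gamma\cdot D>0$.

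Fix one of the nodes, with parameters $\tau=\pm c$, where $c\ne0$. For each bidegree, fix in advance an effective divisor $\Gamma_0$ of that bidegree missing this node. The rational function with divisor $\Gamma-\Gamma_0$ is a unit at the node, so its pullback to the normalization takes the same nonzero value at $c$ and $-c$. Up to a constant, that pullback is $\prod_j(\tau-\tau_j)^{n_j}/R(\tau)$, where the polynomial $R$ depends only on $\Gamma_0$. Hence
$$\prod_{j=1}^5\Bigl(\frac{\tau_j-c}{\tau_j+c}\Bigr)^{n_j}=\frac{R(c)}{R(-c)} .$$
As the bidegree and the $n_j$ vary, these are countably many nontrivial equations in the $\tau_j$. Very general parameters satisfy none of them, so $L$ is ample.

**The Seshadri constant.** We have $h^0(L)\ge3(r+2)-5=3r+1$. A double point imposes at most three conditions, so for any $r$ points some divisor in $|L|$ has multiplicity at least $2$ at each. One of its components then has $L\cdot C/M\le(4r-1)/2r$. Thus $\varepsilon(X,L,r)\le(4r-1)/2r$.

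For the reverse inequality, take as points the $r$ nodes of $D'$. The quotient for $D'$ is $(4r-1)/2r$, and every other curve satisfies $L\cdot C=D'\cdot C\ge2M$. So the Seshadri constant at this tuple is $(4r-1)/2r$. This proves (3). ∎

## 4. Proof of Theorem 3

Put $h=L^2$ and $n=r-1$, so that $n\ge h+4\ge5$. Suppose that (1) holds. By Theorem 1, $\varepsilon(X,L,r)=d/s$, where $d=L\cdot C$ and $C$ passes through $s\le r$ of the very general points with multiplicity one.

**Step 1: $s=r$ and $C^2=n$.** By (1), $d/s<1$, so $s\ge2$. The Lemma and the Hodge index theorem give
$$\frac{s-1}{s^2}\le\frac{C^2}{s^2}\le\frac{d^2}{hs^2}<\frac{r+2}{r(r+3)} .\tag{4}$$
The left side decreases for $s\ge2$. At $s=r-1$ it exceeds the right side, because $r^2-3r-2>0$. Hence $s=r$. Since $\frac{r(r+2)}{r+3}=n+\frac3{r+3}$, it follows from (4) that
$$C^2=n,\qquad d^2-nh<\frac{3h}{r+3}<3.\tag{5}$$

**Step 2: it suffices to find a curve $F$ with $C\cdot F=1$ and $F^2\ge0$.** Given such a curve, put $a=L\cdot F\ge1$. Then $(L-aC)\cdot F=0$, so the Hodge index theorem forces $(L-aC)^2\le0$. This says $2d\ge an+h/a$. Therefore
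$$4(d^2-nh)\ge(an-h/a)^2\ge(n-h)^2\ge16,$$
contradicting (5).

**Step 3: rational ruled surfaces.** This is the case treated in [HM]. Let $\ell$ be a fibre and $C_0$ a section with $C_0^2=-e\le0$. Write $C\sim\alpha C_0+b\ell$ and put $\beta=b-\alpha e/2$. Since $C^2>0$, the curve $C$ is nef, with $\alpha\ge1$ and $b\ge\alpha e$. Thus $\beta\ge\alpha e/2$, and
$$n=C^2=2\alpha\beta,\qquad h^0(\mathcal O_X(C))=\sum_{i=0}^{\alpha}(b-ie+1)=(\alpha+1)(\beta+1).$$
The group $\operatorname{Pic}X$ is countable and $C$ passes through $r$ very general points. Hence $h^0(\mathcal O_X(C))\ge r+1=2\alpha\beta+2$, which is equivalent to $(\alpha-1)(\beta-1)\le0$.

If $\alpha=1$, take $F=\ell$. Otherwise $\beta\le1$, and $2\alpha\beta\ge5$ gives $\alpha\ge3$. Then $e\le2\beta/\alpha<1$, so $e=0$ and $b=\beta=1$. Take $F=C_0$.

**Step 4: arbitrary surfaces.** Here we adapt an argument of Syzdek and Szemberg [SS2]. For $j=1,2$, the proof of the Lemma gives a nonzero section $\sigma_j$ of $\mathcal O_C(C)$ vanishing at all $x_i$ with $i\ne j$. Since $C^2=r-1$, these zeros are simple and there are no others. So $\sigma_1/\sigma_2$ defines a morphism $C\to\mathbb P^1$ of degree one, and $C\cong\mathbb P^1$.

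The Albanese map of $X$ therefore contracts $C$. The pullback of an ample class under this map is nef and orthogonal to $C$, so it is numerically trivial by the Hodge index theorem. Thus the Albanese map is constant and $H^1(\mathcal O_X)=0$. The sequence
$$0\to\mathcal O_X\to\mathcal O_X(C)\to\mathcal O_{\mathbb P^1}(n)\to0$$
now shows that $|C|$ is base point free of dimension $n+1$.

It defines a morphism $\varphi$ onto a nondegenerate surface $Y\subset\mathbb P^{n+1}$, with $\deg\varphi\cdot\deg Y=n$. We use del Pezzo's classical theorem [EH]: a nondegenerate irreducible surface in $\mathbb P^{n+1}$ has degree at least $n$, and if its degree is $n\ge5$, it is a rational normal scroll, possibly a cone. Hence $\varphi$ is birational and $Y$ is covered by lines.

The strict transforms of these lines give uncountably many curves $F$ with $C\cdot F=1$. Only countably many curves on $X$ have negative self-intersection, so one of these has $F^2\ge0$. Step 2 completes the proof. ∎

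The number $5$ in Theorem 3 cannot be lowered. For $(\mathbb P^2,\mathcal O(1))$ and $r=5=L^2+4$, the conic through the five points gives $\varepsilon\le 2/5<\sqrt{7/40}$.
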